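# The number of valleys in a planar Gaussian polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiple valleys problem asks how many nearly orthogonal states of a Gaussian energy landscape have energy close to the maximum. We resolve it, up to constants in the exponent, for Brownian last passage percolation. Fix $\delta\in(0,1)$, and consider the paths of length $n$ whose energy is within $E$ of the maximum. For $n^{1/3}\le E\le n$, the largest family of such paths with pairwise overlap at most $1-\delta$ has cardinality $\exp\{\Theta(E^{3/2}n^{-1/2})\}$. In particular, the number of valleys diverges exactly when $E/n^{1/3}\to\infty$. Up to logarithmic factors, we also find the metric entropy of this set of paths at finer resolutions. It is $\delta^{-2}E^{3/2}n^{-1/2}$ at overlap distance $\delta$, and $\sqrt{nE}/r$ at uniform distance $r$. The main tool is an inequality for the excursions between two near ground states that holds for all such pairs at once.

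## 1. Introduction

### 1.1. Last passage percolation as an energy landscape

In planar last passage percolation [LPP], a directed path collects energy from independent noise, and a path of maximum energy is called a geodesic. Such models are expected to belong to the Kardar–Parisi–Zhang [KPZ] universality class. Over a journey of length $n$, the maximum energy should fluctuate by $n^{1/3}$ and the geodesic should wander by $n^{2/3}$. For several exactly solvable models these predictions are theorems, and the scaling limit, the directed landscape, has been constructed [DOV].

These results describe the ground state. The response of a disordered system to a perturbation depends also on the states that nearly attain the maximum. This article determines how many essentially different states of this kind there are.

### 1.2. The multiple valleys problem

Chatterjee [Cha1, Cha2] gave a mathematical form to the picture of a landscape with many valleys. A Gaussian field has *multiple valleys* if it has a large collection of near maximizers that are pairwise nearly uncorrelated. He deduced this property from superconcentration, and so proved it for the planar Gaussian lattice polymer.

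Ding, Eldan and Zhai [DEZ] obtained a general lower bound on the number of valleys. For a field of unit variance, it is exponential in the reciprocal of the variance of the maximum; under KPZ scaling, this reciprocal has order $n^{1/3}$. Chatterjee, Dembo and Ding [CDD] treated extremal fields. For mixed even $p$-spin glasses, Chen, Handschy and Lerman [CHL] found exponentially many valleys when the permitted energy loss is proportional to the volume.

These are existence results. They leave open how far below the maximum one must go before valleys proliferate, and how many there are at a given depth. We answer both questions for Brownian LPP, a Gaussian polymer whose KPZ exponents are known. Our proofs use its solvability and do not cover the lattice polymer.

### 1.3. The conclusions and their proofs in outline

This section is informal. Call a path a *near ground state of depth $E$* if its energy is within $E$ of the maximum.

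#### 1.3.1. The count of valleys

Cut the journey into pieces of length $\ell$. Within each piece, several disjoint routes are available at a cost of order $\ell^{1/3}$. A budget of $E$ pays for a choice in every piece when $\ell=(n/E)^{3/2}$. There are then $E^{3/2}n^{-1/2}$ pieces, and an error-correcting code turns the choices into exponentially many valleys. Theorem 1.1 says that this construction is optimal.

#### 1.3.2. Finer resolutions

A proportion $\delta$ of the pieces should offer an alternative route at the reduced cost $\delta\ell^{1/3}$. Setting $\delta^2n\ell^{-2/3}=E$ suggests $\delta^{-2}E^{3/2}n^{-1/2}$ binary choices, which together alter a proportion $\delta$ of the path. Theorem 1.3 confirms this prediction.

#### 1.3.3. Excursions between near ground states

An upper bound must show that two near ground states that are close in position also coincide for most of their length. Since there are exponentially many pairs, an estimate for excursions from one geodesic does not suffice.

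We use the fact that the excursions between two paths can be exchanged independently of one another. A pair with many wide excursions therefore generates a hypercube of near ground states. A weak random force would gain a great deal by selecting a vertex of this hypercube, but the total gain from such a force has an explicit upper bound. This limits the number of wide excursions for every pair simultaneously. Long, slender excursions, which the force does not detect, are shown to be usually expensive.

### 1.4. Earlier work on low-lying excitations

The scaling picture in Subsection 1.3.2 comes from the droplet theory of directed polymers [Méz, FH, HF]; see [MG] for numerical work. In that literature, the exact response to a tilt [SVBO] is used to predict the frequency of near degeneracies. We adopt this idea, together with an exponential moment identity of the kind found in [Rai, EJS]. Bounding the dimension of a hypercube by a Rademacher average is a familiar device in empirical process theory.

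Ganguly and Hammond studied near ground states of Brownian LPP in [GH1]. They proved that near ties between distant routes are rare, and that slender excursions from the geodesic are uncompetitive. Their analysis of chaos [GH2], continued in [Bha2], sorts excursions by duration and width. We use this division, and Lemma 3.3 is a counterpart of their slender excursion theorem in which neither path need be a geodesic. Families of disjoint paths of maximum total energy, which we use for the lower bound, are studied in [BGHH].

### 1.5. Brownian last passage percolation

Let $B_k:\mathbb R\to\mathbb R$, $k\in\mathbb Z$, be independent standard two-sided Brownian motions.

#### 1.5.1. Staircases and their energy

For integers $i<j$ and reals $x\le y$, a *staircase* from $(x,i)$ to $(y,j)$ is a list
$$x=z_i\le z_{i+1}\le\dots\le z_j=y.$$
On each line $k\in(i,j]$, it occupies the interval $[z_{k-1},z_k]$. Its *energy* is
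$$H(z)=\sum_{k=i+1}^j\big(B_k(z_k)-B_k(z_{k-1})\big).$$
The maximum energy is denoted by $M[(x,i)\to(y,j)]$, and a maximizer is a *geodesic*. The *deficit* of a staircase is the maximum energy for its endpoints minus its own energy. The deficits of its restrictions to disjoint intervals of lines sum to at most its deficit.

Let $\mathcal S_n$ be the set of staircases from $(0,0)$ to $(n,n)$, and let $M_n$ be their maximum energy. The near ground states of depth $E$ form the set
$$\mathcal G(E)=\{z\in\mathcal S_n:H(z)\ge M_n-E\}.$$

#### 1.5.2. Overlap

The *overlap* of $z,z'\in\mathcal S_n$ is the correlation of their energies. It equals
$$\frac1n\sum_{k=1}^n\big|[z_{k-1},z_k]\cap[z'_{k-1},z'_k]\big|.$$
Let $d(z,z')$ be one minus the overlap. This is the proportion of horizontal coordinates at which the two staircases lie on different lines. Thus $d$ is a metric, and
$$n\,d(z,z')=\Big|\bigcup_{k=1}^{n-1}[z_k\wedge z'_k,\,z_k\vee z'_k]\Big|.\tag{1}$$

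### 1.6. The number of valleys

Let $N(E,\delta)$ be the largest cardinality of a subset of $\mathcal G(E)$ whose elements are pairwise at $d$-distance at least $\delta$. For $\delta$ close to one, this counts valleys. Throughout, we write
$$\varepsilon=E/n,\qquad K=E^{3/2}n^{-1/2}=n\varepsilon^{3/2}.$$

**Theorem 1.1.** *For each $\delta\in(0,1)$, there exist $c,C>0$ such that, whenever $n^{1/3}\le E\le n$,*
$$\mathbb P\big(cK\le\log N(E,\delta)\le CK\big)\ge1-Ce^{-cK}.$$

Since $N$ is increasing in $E$, the threshold for multiple valleys follows.

**Corollary 1.2.** *Fix $\delta\in(0,1)$. The sequence $N(E_n,\delta)$ is tight if $E_n=O(n^{1/3})$. It tends to infinity in probability if and only if $E_n/n^{1/3}\to\infty$.*

### 1.7. Entropy at finer resolutions

Define $N_\infty(E,r)$ in the same way as $N(E,\delta)$, but with the separation requirement $\max_k|z_k-z'_k|\ge r$.

**Theorem 1.3.** *There exists $C>0$ such that the following holds with $\Lambda=(\log n)^C$. Suppose that $\Lambda n^{1/3}\le E\le n/\Lambda$. Each of the next assertions has probability tending to one as $n\to\infty$, uniformly in the parameters.*

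1. *For given $\delta\in[\Lambda\sqrt{E/n},\,1/2]$,*
$$\Lambda^{-1}\delta^{-2}K\le\log N(E,\delta)\le\Lambda\,\delta^{-2}K.$$
2. *For given $r\in[1,\sqrt{nE}/\Lambda]$,*
$$\Lambda^{-1}\sqrt{nE}/r\le\log N_\infty(E,r)\le\Lambda\sqrt{nE}/r.$$

No KPZ exponent appears in the second assertion. The quantity $\sqrt{nE}/r$ is also the order of the metric entropy of the bridges $f$ on $[0,n]$ with $\int(f')^2\le E$. These are the low-energy states of an elastic line without disorder. We have not determined whether the logarithmic factors in Theorem 1.3 are needed.

Section 2 collects inputs and bounds the gain from a tilt. Section 3 treats excursions. Theorems 1.1 and 1.3 are proved in Sections 4 and 5. The positive constants $c$ and $C$ may change from line to line.

## 2. Tilting the environment

We first record the published results that we use, and then derive the tilt estimate.

### 2.1. Inputs

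Brownian LPP is invariant in law under translations. It is also invariant under multiplying horizontal distances by $s$ and energies by $\sqrt s$. Staircases $z^1,\dots,z^k$ on the same lines are called *disjoint* if $z^a_l\le z^{a+1}_{l-1}$ for every line $l$ and every $a<k$. We write $M^{(k)}$ for the maximum total energy of $k$ disjoint staircases with prescribed endpoints.

**(A) One-point tails** [OY2, LR, DV]. Let $m\ge k$ and $x>0$. When all $k$ staircases run from $(0,0)$ to $(x,m)$, the variable $M^{(k)}$ is distributed as the sum of the top $k$ eigenvalues of an $m\times m$ GUE matrix of entry variance $x$. For $t>0$,
$$\mathbb P\big(|M^{(k)}-2k\sqrt{mx}|\ge t\sqrt x\,m^{-1/6}\big)\le C_ke^{-c_kt^{3/2}}.$$

**(B) Variation of endpoints** [Ham, Proposition 1.5]. For $C\le t\le m^c$,
$$\mathbb P\Big(\sup_{|x|,|y|\le m^{2/3}}\big|M[(x,0)\to(m+y,m)]-2m-(y-x)\big|\ge tm^{1/3}\Big)\le Ce^{-ct^{3/2}}.$$

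**(C) Geodesic fluctuation** [GH1, Corollary 1.5]. With probability tending to one, the geodesic $z\in\mathcal S_n$ satisfies $\max_k|z_k-k|\le n^{2/3}\log n$.

**(D) Burke's theorem** [OY1]. Let $\nu_1,\dots,\nu_n<\mu$. Let $f_0$ be an independent two-sided Brownian motion of drift $\mu$, with $f_0(0)=0$, and set
$$f_k(x)=\sup_{s\le x}\{f_{k-1}(s)+B_k(x)-B_k(s)+\nu_k(x-s)\}.\tag{2}$$
Each $f_k-f_k(0)$ is a Brownian motion of drift $\mu$. For fixed $x$, the variables $f_k(x)-f_{k-1}(x)$, $1\le k\le n$, are independent exponentials of rates $\mu-\nu_k$.

**(E) Permuting drifts** [BBO, AMW]. If a drift $\nu_k$ is added to $B_k$ for each $k$, then $M_n$ is distributed as the top eigenvalue, at time $n$, of Hermitian Brownian motion with drift $\operatorname{diag}(\nu)$. Its law is therefore symmetric in $\nu_1,\dots,\nu_n$.

**(F) The scaling limit** [DOV, DZ]. Under KPZ scaling, $M$ and $M^{(2)}$ converge jointly in law, locally uniformly in the endpoints, to the corresponding values of the extended directed landscape. Almost surely, every two-path value in this landscape is the total length of two paths that are disjoint except possibly at their endpoints.

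**(G) No interior bubbles** [Bha1, Dau]. Almost surely, every geodesic in the directed landscape has the following property. Its restriction to a compact subinterval of its open lifetime is the unique geodesic between the endpoints of that restriction.

### 2.2. The gain from a tilt

For $\nu\in\mathbb R^n$, put
$$X_\nu(z)=\sum_{k=1}^n\nu_k(z_k-z_{k-1}-1),\qquad F(\nu)=\max_{z\in\mathcal S_n}\{H(z)+X_\nu(z)\}-2n.$$

**Proposition 2.1.** *If $\max_k|\nu_k|\le1/4$ and $0<\theta\le1/4$, then*
$$\mathbb E\,e^{\theta F(\nu)}\le\exp\{2\theta\|\nu\|_2^2+n\theta^3\}.$$

**Proof.** Let $\mu=1+\theta/2$ and $\lambda=1-\theta/2$. Run the recursion (2), with the drift of $f_0$ changed from $\mu$ to $\lambda$ on $[0,n]$. Then
$$f_n(n)\ge F(\nu)+2n+\sum_k\nu_k.$$
The density of the changed law with respect to the stationary one is $\exp\{-\theta f_0(n)+\theta n\}$. By (D), under the changed law,
$$\mathbb E\,e^{\theta f_n(n)}=e^{\theta n}\prod_{k=1}^n\frac{\mu-\nu_k}{\lambda-\nu_k}.$$
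The logarithm of the $k$th factor is
$$2\operatorname{artanh}\frac{\theta}{2(1-\nu_k)}\le\frac\theta{1-\nu_k}+\theta^3\le\theta(1+\nu_k+2\nu_k^2)+\theta^3.$$
Summing over $k$ gives the result. ∎

The *excess* of $z$ over an interval of lines $J=(i,j]$ is
$$u_J(z)=z_j-z_i-(j-i).$$
The *$m$-blocks* are the nonempty intervals $((b-1)m,\,bm\wedge n]$, $b\ge1$.

**Corollary 2.2.** *Let $64\le m\le n$. With probability at least $1-e^{-n/m}$, every $z\in\mathcal S_n$ satisfies*
$$\sum_{m\text{-blocks }J}|u_J(z)|\le m^{1/3}\big(2n-H(z)\big)+6nm^{-1/3}.$$

**Proof.** Let $\theta=m^{-1/3}$, and let $\nu$ equal $\theta$ or $-\theta$ on each block. Proposition 2.1 gives $\mathbb P(F(\nu)>6n\theta^2)\le e^{-3n/m}$. Take a union bound over the at most $2^{2n/m}$ sign patterns. For a given $z$, use the pattern formed by the signs of its excesses. ∎

We will often pair this corollary with an elementary count. For $A\ge1$,
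$$\#\Big\{(c_1,\dots,c_p)\in\mathbb Z^p:\sum|c_b|\le Ap\Big\}\le(CA)^p.\tag{3}$$

## 3. Excursions between two near ground states

There are three subsections. The first bounds wide excursions, the second treats slender ones, and the third puts the two estimates in the form used later.

For two staircases $z$ and $z'$, call $k$ a *meeting line* if their intervals on that line intersect. Equivalently,
$$z_{k-1}\le z'_k\quad\text{and}\quad z'_{k-1}\le z_k.$$
Along a run of lines none of which is a meeting line, one staircase stays to the left of the other, and the two are disjoint.

For $z,z'\in\mathcal S_n$, both $1$ and $n$ are meeting lines. If $k<k'$ are consecutive meeting lines, we call $I=\{k,\dots,k'-1\}$ an *excursion*, of *duration* $|I|$. The excursions partition $\{1,\dots,n-1\}$. An index at which $z$ and $z'$ agree is an excursion by itself. Write
$$D^I_l=(z_l-z'_l)\mathbf 1_{l\in I},$$
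extended by zero to all integers $l$. The *width* of $I$ is $\max_l|D^I_l|$.

### 3.1. Wide excursions are few

For $m\ge1$, define
$$\|I\|_m=\Big(\sum_{b\ge1}\big(D^I_{bm}-D^I_{(b-1)m}\big)^2\Big)^{1/2},\qquad S_m=\sup_{z,z'\in\mathcal G(E)}\ \sum_I\|I\|_m.$$

**Proposition 3.1.** *For $0<E\le n$, $m\ge1$ and $t\ge1$,*
$$\mathbb P\big(S_m>80t\sqrt{nE},\ M_n\ge2n-E\big)\le e^{-tK/4}.$$

**Proof.** Suppose that $M_n\ge2n-E$, and let $z,z'\in\mathcal G(E)$. Given a sign $\sigma_I$ for each excursion, put
$$z^\sigma=\tfrac12(z+z')+\tfrac12\sum_I\sigma_ID^I.$$
This list follows either $z$ or $z'$ on each excursion. It switches only at meeting lines, so it is a staircase.

The energy is a sum of functions of single coordinates:
$$H(z)=B_n(n)-B_1(0)+\sum_{k=1}^{n-1}(B_k-B_{k+1})(z_k).$$
Hence $H(z^\sigma)+H(z^{-\sigma})=H(z)+H(z')$. It follows that, for every $\sigma$,
$$H(z^\sigma)\ge M_n-2E\ge2n-3E.$$

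Set $a=\sqrt\varepsilon/4$. Let $\xi_b$ be uniform signs, independent of each other and of the environment, and let $\nu$ equal $a\xi_b$ on the $b$th $m$-block. Then
$$X_\nu(z^\sigma)=\tfrac12\big(X_\nu(z)+X_\nu(z')\big)+\frac a2\sum_I\sigma_I\sum_b\xi_b\big(D^I_{bm}-D^I_{(b-1)m}\big).$$
Choose each $\sigma_I$ to be the sign of its inner sum, and average over $\xi$. The first term has mean zero. By Khintchine's inequality, the absolute value of the inner sum has mean at least $\|I\|_m/2$. Taking the supremum over $z$ and $z'$, we obtain
$$\overline F:=\mathbb E_\xi F(\nu)\ge-3E+aS_m/4.$$

Jensen's inequality and Proposition 2.1 give $\mathbb E\,e^{a\overline F}\le e^{3na^3}\le e^{aE}$. Thus $\overline F\le(1+t)E$, except with probability $e^{-atE}=e^{-tK/4}$. When this bound holds, $S_m\le16(4+t)\sqrt{nE}$. ∎

### 3.2. Slender excursions are rarely cheap

We begin with a qualitative statement. Let $\mathsf{Bubble}(m,\eta)$ be the event that there are staircases $z,z'$ on the lines $(0,3m]$ such that:

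- $|z_{jm}-jm|\le201m^{2/3}$ for $0\le j\le3$;
- $|z_{jm}-z'_{jm}|\le\eta m^{2/3}$ for $j=1,2$;
- there is no meeting line in $(m,2m]$;
- each staircase has deficit at most $\eta m^{1/3}$.

**Lemma 3.2.** $\displaystyle\lim_{\eta\downarrow0}\limsup_{m\to\infty}\mathbb P\big(\mathsf{Bubble}(m,\eta)\big)=0.$

**Proof.** Consider points $p_j=(x_j,jm)$, $0\le j\le3$, with $|x_j-jm|\le201m^{2/3}$. Consider also $p'_j=(x'_j,jm)$, $j=1,2$, with $|x'_j-x_j|\le m^{2/3}$ and $(x'_1-x_1)(x'_2-x_2)\ge0$. Let $\Phi_m$ be the minimum, over these points, of the sum of the three nonnegative quantities
$$\begin{gathered}
m^{-2/3}\big(|x_1-x'_1|+|x_2-x'_2|\big),\\
m^{-1/3}\Big(M[p_0\to p_3]-\sum_{j=1}^3M[p_{j-1}\to p_j]\Big),\\
m^{-1/3}\Big(M[p_1\to p_2]+M[p'_1\to p'_2]-M^{(2)}[p_1,p'_1\to p_2,p'_2]\Big).
\end{gathered}$$
For $\eta\le1$, the event $\mathsf{Bubble}(m,\eta)$ implies that $\Phi_m\le5\eta$.

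In scaled coordinates, the minimum is over a fixed compact set. By (F), $\Phi_m$ converges in law to the corresponding minimum $\Phi$ in the directed landscape. If $\Phi=0$, a geodesic from some $p_0$ to some $p_3$ passes through points $p_1$ and $p_2$ that are joined by two distinct geodesics. By (G), this has probability zero. The lemma follows from the portmanteau theorem. ∎

Now let $L=qm$, where $q$ and $m$ are positive integers, and let $J=(i,i+L]$. For reals $x<y$, let $\mathsf{Thin}(J;x,y)$ be the event that there are staircases $z,z'$ on the lines of $J$ such that:

- $|z_i-x|$ and $|z_{i+L}-y|$ are at most $m^{2/3}/4$;
- $|z_{i+bm}-z'_{i+bm}|\le\eta m^{2/3}$ for $0\le b\le q$;
- there is no meeting line in $J$;
- each staircase has deficit at most $\eta m^{1/3}$.

This event depends only on the lines of $J$.

**Lemma 3.3.** *There are absolute constants $\eta\in(0,1/4)$ and $c,C>0$ such that, if $C\le q\le m^c$ and $L/4\le y-x\le2L$, then*
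$$\mathbb P\big(\mathsf{Thin}(J;x,y)\big)\le e^{-cq}.$$

**Proof.** Write $w=m^{2/3}$. Translate and rescale so that $i=x=0$ and $y=L$. The endpoint tolerances are then at most $w$, and the other conditions hold with $4\eta$ in place of $\eta$.

We first restrict the route of $z$. Apply (B), with $t=q$, on each of the intervals
$$(-m,0],\quad(0,m],\quad(L-m,L],\quad(L,L+m].$$
Also require that
$$M[(m,m)\to(L-m,L-m)]\ge2(L-2m)-qm^{1/3}.$$
By (A) and (B), these five bounds hold except with probability $Ce^{-cq}$.

Compare $z$ with the route through $(m,m)$ and $(L-m,L-m)$. Since its deficit is at most $m^{1/3}$,
$$H(z)\ge L+z_L-z_0-(3q+1)m^{1/3}.$$
Extend $z$ by geodesics to $(-m,-m)$ and to $(L+m,L+m)$. The extension has energy at least $2(L+2m)-6qm^{1/3}$. Corollary 2.2, applied to this longer journey, shows that
$$\sum_{b=1}^q|z_{bm}-z_{(b-1)m}-m|\le13qw,$$
except on a further event of probability at most $e^{-q}$.

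The integers $c_b=\lfloor(z_{bm}-bm)/w\rfloor$ then satisfy $|c_0|\le1$ and $\sum_b|c_b-c_{b-1}|\le14q$. By (3), there are at most $e^{C_1q}$ such sequences, where $C_1$ does not depend on $\eta$.

Fix one of them, and group the $q$ blocks into $\lfloor q/3\rfloor$ disjoint consecutive triples. For large $q$, at least $q/4$ triples contribute at most $200$ to $\sum_b|c_b-c_{b-1}|$. On each of these triples, a specified translate of $\mathsf{Bubble}(m,4\eta)$ occurs. These events use disjoint sets of lines, so they are independent. Therefore
$$\mathbb P\big(\mathsf{Thin}(J;x,y)\big)\le Ce^{-cq}+e^{C_1q}\,\mathbb P\big(\mathsf{Bubble}(m,4\eta)\big)^{q/4}.$$
By Lemma 3.2, we may choose $\eta$ so that the last term is at most $e^{-q}$ for large $m$. Adjusting the constants completes the proof. ∎

The constant $\eta$ is fixed from now on.

### 3.3. Accounting for all excursions

Let $z,z'\in\mathcal G(E)$ and $L=qm$. Consider the full $L$-blocks $J_b=((b-1)L,bL]\subseteq(0,n]$.

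Call $J_b$ *slender* if it has no meeting line and $|z_k-z'_k|\le\eta m^{2/3}$ at every multiple $k$ of $m$ in $[(b-1)L,bL]$. Call it *central* if $|u_{J_b}(z)|\le L/2$. Set
$$x_b=bL+\tfrac14m^{2/3}\big\lfloor4m^{-2/3}(z_{bL}-bL)\big\rfloor,\tag{4}$$
and call $J_b$ *exceptional* if it is central and $\mathsf{Thin}(J_b;x_{b-1},x_b)$ occurs. For a central block, $x_b-x_{b-1}\in[L/4,2L]$.

**Lemma 3.4.** *Let $s$ be the number of slender $L$-blocks.*

1. *The number $s$ is at most $2E/(\eta m^{1/3})$ plus the number of blocks that are non-central or exceptional.*
2. *The number of excursions with $2L\le|I|<4L$ is at most $s+2\sqrt q\,S_m/(\eta m^{2/3})$.*
3. *If $|z_k-z'_k|\le\eta m^{2/3}$ at all multiples $k$ of $m$, then the excursions with $|I|\ge4L$ have total duration at most $2Ls$.*

**Proof.** **(1).** On a slender block that is central and not exceptional, $z$ or $z'$ has deficit exceeding $\eta m^{1/3}$. These deficits sum to at most $2E$.

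**(2).** Such an excursion contains $\{(b-1)L,\dots,bL\}$ for some $b$. If $J_b$ is not slender, then $|D^I_k|>\eta m^{2/3}$ at some multiple $k$ of $m$. The excursion contains at most $4q$ multiples of $m$, so Cauchy–Schwarz gives $\|I\|_m\ge\eta m^{2/3}/(2\sqrt q)$.

**(3).** Such an excursion contains at least $|I|/L-2\ge|I|/(2L)$ sets of the form $\{(b-1)L,\dots,bL\}$. All the corresponding blocks are slender. ∎

It remains to convert durations into overlap. The *span* of a family of excursions is the measure of the union in (1), restricted to the indices in that family.

**Lemma 3.5.**

1. *The excursions of duration at most $\ell$ have span at most $\ell^{3/2}S_1$.*
2. *A family $\mathcal I$ of excursions, each of duration at least $\ell$, has span at most*
$$6\sum_{I\in\mathcal I}|I|+\sum_{\ell\text{-blocks }J}u_J(z)\mathbf 1_{u_J(z)>\ell}.$$

**Proof.** For the first assertion, $\sum_k|D^I_k|\le|I|\max_k|D^I_k|\le|I|^{3/2}\|I\|_1$.

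For the second, let $I=\{k,\dots,k'-1\}$. Since $k$ and $k'$ are meeting lines, the intervals that $I$ contributes to (1) lie in $[z_{k-1},z_{k'}]$. The lines $k,\dots,k'$ meet at most $3|I|/\ell$ of the $\ell$-blocks. Across any such block $J$, the staircase $z$ advances by at most $2\ell+u_J(z)\mathbf 1_{u_J(z)>\ell}$. Sum over the blocks that are met. ∎

## 4. Counting the valleys

Here we prove Theorem 1.1, beginning with the lower bound. By (A),
$$\mathbb P\big(|M_n-2n|>E/2\big)\le Ce^{-cK}.\tag{5}$$
We may assume that $K$ exceeds a constant depending on $\delta$, since otherwise the assertion is vacuous for large $C$.

### 4.1. Valleys from a code

Let $\beta=(1-\delta)/2$, and fix an integer $k\ge4^{1/\beta}$. Put $p=\lfloor c_0K\rfloor$ for a small constant $c_0>0$. Split the lines into $p$ consecutive intervals with lengths $m_b\in[k,2n/p]$.

In the $b$th interval, take $k$ disjoint staircases of maximum total energy between the two diagonal endpoints. Each has energy at least
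$$M^{(k)}-(k-1)M=:2m_b-\zeta_bm_b^{1/3}.$$
The $\zeta_b$ are independent, and (A) gives $\mathbb E\,e^{|\zeta_b|}\le C_k$. Thus $\sum_b|\zeta_b|\le C_kp$ with probability at least $1-e^{-p}$, after an increase of $C_k$.

On this event, each of the $k^p$ concatenations has energy at least $2n-C_kn^{1/3}p^{2/3}$. This exceeds $2n-E/2$ if $c_0$ is small. Outside the event in (5), all the concatenations belong to $\mathcal G(E)$.

The proportion of words in $\{1,\dots,k\}^p$ that agree with a given word in more than $\beta p$ places is at most $2^pk^{-\beta p}\le2^{-p}$. Greedy selection therefore yields $2^p$ words, any two of which agree in at most $\beta p$ places. The corresponding staircases have pairwise overlap at most $2\beta=1-\delta$. Hence $N(E,\delta)\ge2^p$, as required.

### 4.2. Nearby paths lie in the same valley

We will choose a large integer $j_0$, and then a small $\varepsilon_0>0$, both depending only on $\delta$.

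If $\varepsilon\ge\varepsilon_0$, round every coordinate down to a multiple of $\delta/2$. There are at most $e^{Cn}$ resulting monotone lists, and staircases with the same list are at distance less than $\delta$ by (1). This gives the upper bound. Suppose henceforth that $\varepsilon<\varepsilon_0$.

Let $L_0$ be the largest power of two not exceeding $\varepsilon^{-3/2}$. Put $L_j=2^{-j}L_0$, and let $j_1$ be the last index with $L_{j_1}\ge\varepsilon^{-1/4}$. For $j_0\le j\le j_1$, let $q_j$ be the power of two in $(j^4/2,j^4]$, and put $m_j=L_j/q_j$. Then $n/L_j\ge2^jK$. Since $j_1\le C\log\varepsilon^{-1}$, Lemma 3.3 applies to every pair $(q_j,m_j)$.

*Step 1: a typical event.* Except with probability $Ce^{-cK}$, we have $M_n\ge2n-E$ and the following three properties, for all $j_0\le j\le j_1$.

(i) $S_1\le80\sqrt{nE}$ and $S_{m_j}\le80j\sqrt{nE}$.

(ii) For $m=L_j$ and for $m=m_{j_0}$, every $z\in\mathcal G(E)$ satisfies
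$$\sum_{m\text{-blocks }J}|u_J(z)|\le8nm^{-1/3}.$$

(iii) Every $z\in\mathcal G(E)$ has at most $q_j^{-1/2}n/L_j$ exceptional $L_j$-blocks.

Property (i) follows from Proposition 3.1. Property (ii) follows from Corollary 2.2, since $E\le nm^{-2/3}$ for these values of $m$.

To obtain (iii), write $L=L_j$ and $q=q_j$. By (ii) and (3), the sequence (4) lies in a deterministic set of cardinality at most $(Cq)^{n/L}$. For each fixed sequence, the $\mathsf{Thin}$ events on different blocks are independent. By Lemma 3.3, the probability that (ii) holds while (iii) fails at this scale is at most
$$(Cq)^{n/L}\,2^{n/L}\exp\{-c\sqrt q\,n/L\}\le e^{-n/L},$$
provided that $j_0$ is large. All these failure probabilities sum over $j$ to at most $Ce^{-cK}$.

*Step 2: classes.* Put $m=m_{j_0}$. Classify $z\in\mathcal G(E)$ by the integers
$$\big\lfloor(z_{bm}-bm)/(\eta m^{2/3})\big\rfloor,\qquad1\le b\le n/m.$$
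By (ii) and (3), there are at most $e^{Cn/m}\le e^{C(j_0)K}$ classes. It suffices to show that two members $z,z'$ of one class satisfy $d(z,z')<\delta$. In the rest of the proof, $C$ is an absolute constant.

*Step 3: durations.* By (ii), there are at most $16L_j^{-1/3}\,n/L_j$ non-central $L_j$-blocks. Lemma 3.4(1) and (iii) thus bound the number $s_j$ of slender $L_j$-blocks:
$$\frac{L_js_j}{n}\le2\eta^{-1}\varepsilon L_j^{2/3}q_j^{1/3}+16L_j^{-1/3}+q_j^{-1/2}\le C\big(j^{-2}+L_j^{-1/3}\big).$$
Here we used $\varepsilon L_j^{2/3}\le2^{-2j/3}$. Similarly, (i) gives
$$\frac{L_j}{n}\cdot\frac{2\sqrt{q_j}\,S_{m_j}}{\eta m_j^{2/3}}\le Cjq_j^{7/6}2^{-j/3}\le Cj^{-2}.$$
Apply Lemma 3.4(2) at each scale, and Lemma 3.4(3) at the scale $j_0$. The excursions of duration at least $2L_{j_1}$ have total duration at most
$$Cn\sum_{j=j_0}^{j_1}\big(j^{-2}+L_j^{-1/3}\big)\le Cn\big(j_0^{-1}+\varepsilon^{1/12}\big).$$

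*Step 4: spans.* By Lemma 3.5(2) with $\ell=L_{j_1}$, and by (ii), the span of these excursions obeys a bound of the same form. The remaining excursions have duration at most $4\varepsilon^{-1/4}$. By Lemma 3.5(1), their span is at most $Cn\varepsilon^{1/8}$. Thus
$$d(z,z')\le C\big(j_0^{-1}+\varepsilon_0^{1/12}\big),$$
which is less than $\delta$ for suitable $j_0$ and $\varepsilon_0$. This proves Theorem 1.1. ∎

## 5. The entropy of near ground states

We now prove Theorem 1.3. There are four subsections: estimates valid on all scales, the two upper bounds, and then each lower bound.

We write $a\lesssim b$ if $a\le(\log n)^Cb$ for an absolute constant $C$ and large $n$. An event holds *with high probability* if its probability tends to one uniformly in the parameters. Throughout, $n^{1/3}(\log n)^4\le E\le n$.

### 5.1. Regularity on all scales

With high probability, moving each coordinate of any staircase in $[-n,2n]\times[0,n]$ by at most $n^{-4}$ changes its energy by at most $1/2$. This follows from the Brownian modulus of continuity. A union bound in (A), over endpoints in $n^{-4}\mathbb Z$, then shows that with high probability
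$$\Big|M[(x,i)\to(y,j)]-2\sqrt{(j-i)(y-x)}\Big|\le\big(1+\sqrt{y-x}\,(j-i)^{-1/6}\big)\log n\tag{6}$$
for all $0\le i<j\le n$ and $-n\le x\le y\le2n$.

**Lemma 5.1.** *With high probability, the following holds. If $z\in\mathcal G(E)$, and $\mathcal J$ is a family of disjoint intervals of lines with $|u_J(z)|\ge|J|^{2/3}(\log n)^3$ for each $J\in\mathcal J$, then*
$$\sum_{J\in\mathcal J}\min\big\{u_J(z)^2/|J|,\ |u_J(z)|\big\}\le24E.$$

**Proof.** Take $\nu=0$ and $\mu=1$ in (D). For $J=(i,j]$, put
$$g_J=f_j(z_j)-f_i(z_i)-H(z|_J).$$
These quantities are nonnegative and additive over adjacent intervals. The variable $f_n(n)-M_n$ is nonnegative, and by (A) and (D) its mean is at most $Cn^{1/3}$. With high probability it is at most $E$, in which case $\sum_Jg_J\le2E$.

Write $m=j-i$ and $u=u_J(z)$. Then
$$f_j(z_j)\ge f_i(z_j-m)+M[(z_j-m,i)\to(z_j,j)].$$
Each $f_i$ has the increments of Brownian motion with drift one. So, with high probability and for all choices at once,
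$$f_i(z_j-m)-f_i(z_i)\ge u-\sqrt{1+|u|}\,\log n.$$
Two applications of (6) now give
$$g_J\ge\big(\sqrt{m+u}-\sqrt m\big)^2-C\big(m^{1/3}+\sqrt{|u|}\big)\log n.$$
The square is at least $\frac16\min\{u^2/m,|u|\}$. Under the hypothesis on $u$, this minimum is at least $\sqrt{|u|}(\log n)^{3/2}$, and $m^{1/3}\le\sqrt{|u|}$. Hence $g_J\ge\frac1{12}\min\{u^2/m,|u|\}$ for large $n$.∎

Put $m_0=\lceil8(\log n)^9\rceil$. On the event of the lemma, we have three consequences for $z,z'\in\mathcal G(E)$.

First, for $L\ge m_0$, at most $96E/L$ full $L$-blocks are non-central.

Second, for $\ell=m_0$, the last sum in Lemma 3.5(2) is at most $24E$.

Third,
$$\sum_k\min\{|z_k-z'_k|,1\}\lesssim n\,d(z,z')+E.\tag{7}$$
To verify (7), discard the at most $96E+m_0$ indices that lie outside central full $m_0$-blocks. For each other index $k$, take the interval of length $\min\{|z_k-z'_k|,1\}$ that runs from $z_k$ towards $z'_k$. These intervals lie in the union in (1). No point belongs to more than $2m_0$ of them, because $z$ advances by more than two across each central block.

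Let $q$ be the power of two in $((\log n)^2/2,(\log n)^2]$. Choose a power of two $\ell_0\lesssim1$ so large that $\ell_0\ge m_0$ and Lemma 3.3 applies to $(q,L/q)$ for every power of two $L\ge\ell_0$. Slenderness of $L$-blocks now refers to this value of $q$.

**Proposition 5.2.** *With high probability, every pair $z,z'\in\mathcal G(E)$ has the following properties.*

1. *For every power of two $L\ge\ell_0$, the number of slender $L$-blocks is $\lesssim EL^{-1/3}$.*
2. *For $\ell\ge2\ell_0$, the number of excursions of duration at least $\ell$ is $\lesssim\sqrt{nE}\,\ell^{-2/3}$.*
3. *For $\ell\ge1$, the excursions of duration at most $\ell$ have span $\lesssim\sqrt{nE}\,\ell^{1/3}$.*
4. *The sum of the widths of all the excursions is $\lesssim\sqrt{nE}$.*

**Proof.** By Proposition 3.1 and (5), with high probability $S_m\le80\sqrt{nE}$ for all $m\le n$. The blocks and the values in (4) range over polynomially many possibilities. By Lemma 3.3, with high probability there are no exceptional blocks at any scale $L\ge\ell_0$ under consideration. Assertion (1) follows from Lemma 3.4(1).

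By Lemma 3.4(2), and the trivial bound $n/L$, the number of excursions with $2L\le|I|<4L$ is
$$\lesssim\sqrt{nE}\,L^{-2/3}+\min\{EL^{-1/3},n/L\}\le2\sqrt{nE}\,L^{-2/3}.$$
The minimum was bounded by the geometric mean. Summing over dyadic $L$ gives (2). Multiplying by $4L$, summing, and applying both parts of Lemma 3.5 gives (3).

Any interval $(0,k]$ is a disjoint union of aligned dyadic blocks, with at most one of each length. The width of $I$ is thus at most $\sum_m\|I\|_m$, where $m\le n$ ranges over powers of two. This proves (4). ∎

### 5.2. The upper bounds

We approximate each near ground state by a concatenation of few geodesic pieces. Apply Proposition 5.2 at depth $2E$. Rounding coordinates down to $n^{-4}\mathbb Z$ takes $\mathcal G(E)$ into $\mathcal G(2E)$, and moves a staircase by at most $n^{-4}$ in either metric. It is therefore enough to approximate grid staircases $z\in\mathcal G(2E)$. For every pair of grid endpoints, fix a maximizer of energy among grid staircases.

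For Theorem 1.3(1), put $\ell=(\delta/\sqrt\varepsilon)^3(\log n)^{-C_0}$, and call an excursion *large* if its duration is at least $\ell$. Choose $C_0$ so that the bound in Proposition 5.2(3) is at most $\delta n/4$. The hypothesis on $\delta$ ensures that $\ell\ge2\ell_0$. For Theorem 1.3(2), call an excursion *large* if its width is at least $r/4$.

Set $k_0=0$. Given $k_s$, let $k_{s+1}$ be the least $j>k_s$ for which the restriction of $z$ to $[k_s,j]$ has a large excursion from the fixed maximizer with the same endpoints. When no such $j$ exists, stop, and set $p=s$ and $k_{p+1}=n+1$.

Replace $z$ by the fixed maximizers on all the intervals $[k_s,k_{s+1}]$, $s<p$. The result belongs to $\mathcal G(2E)$ and has at least $p$ large excursions from $z$. By Proposition 5.2(2,4), in the two respective cases,
$$p\lesssim\sqrt{nE}\,\ell^{-2/3}\lesssim\delta^{-2}K\qquad\text{and}\qquad p\lesssim\sqrt{nE}/r.$$

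Now make the replacements instead on the intervals $[k_s,k_{s+1}-1]$, $s\le p$. The result $\tilde z\in\mathcal G(2E)$ has no large excursion from $z$. In the first case, $d(z,\tilde z)\le\delta/4$. In the second, $\max_k|z_k-\tilde z_k|\le r/4$.

The staircase $\tilde z$ is determined by the endpoints of its pieces, for which there are at most $n^{C(p+1)}$ choices. Distinct members of a separated family have distinct approximations. This proves both upper bounds. The first holds simultaneously for all $\delta\in[(\log n)^C\sqrt\varepsilon,1]$, for a suitable $C$.

### 5.3. The lower bound in the overlap metric

We will show that a random force gains a definite amount by choosing among near ground states. Chaining will then show that this would be impossible if $N(E,\delta)$ were too small.

Let $10\le m\le n/4$. For $0\le b<\lfloor n/(2m)\rfloor$, define
$$U_b(z)=\frac1m\sum_{k=2bm}^{2bm+m-1}(z_{k+m}-z_k-m).\tag{8}$$
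As before, $\xi$ denotes a vector of independent uniform signs.

**Lemma 5.3.** *For each such $m$, with high probability,*
$$\mathbb E_\xi\sup_{z\in\mathcal G(E)}\langle\xi,U(z)\rangle\ge c\sqrt{nE}.$$

**Proof.** Fix $\xi$, and put $a=\sqrt\varepsilon/8$. Then $a\langle\xi,U\rangle=X_\nu$, where on each full $2m$-block the vector $\nu$ is a linear tent of height $\pm a$. At least $n/8$ entries satisfy $|\nu_k|\ge2a/3$, and at least $n/8$ satisfy $|\nu_k|\le a/3$.

We claim that, with high probability,
$$F(\nu)\ge c_1na^2\tag{9}$$
for an absolute constant $c_1\in(0,1)$. By (E), we may prove this with $\nu$ sorted in decreasing order. Put $n_1=\lfloor n/2\rfloor$. By the preceding observation, the mean of the first $n_1$ entries exceeds the mean of the others by at least $ca$.

Let $h=\kappa an$ for a small constant $\kappa>0$. Let $z$ be the concatenation of two untilted geodesics that meet at $(n_1+h,n_1)$. By (6),
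$$H(z)\ge2n-Ch^2/n-Cn^{1/3}\log n.$$
By (C) and scaling, $z_k-k$ stays within $Cn^{2/3}\log n$ of the tent of height $h$ with apex at $n_1$. The sorted vector $\nu$ has total variation at most $2a$, so summation by parts gives
$$X_\nu(z)\ge cah-Can^{2/3}\log n.$$
Since $an^{1/3}\ge(\log n)^2/8$, a small choice of $\kappa$ proves (9).

Return to the original order of $\nu$. By Proposition 2.1 with $\theta=a$, and by (A), with high probability
$$F(2\nu)\le10na^2\qquad\text{and}\qquad M_n\le2n+c_1na^2/2.$$
Let $z^*$ attain $F(\nu)$. Then
$$c_1na^2/2\le X_\nu(z^*)\le F(2\nu)-F(\nu)\le10na^2.$$
It follows that $H(z^*)\ge2n-10na^2$, so $z^*\in\mathcal G(11na^2)\subseteq\mathcal G(E)$. The supremum in the lemma is thus at least $c_1na/2$.

The probability bounds are uniform in $\xi$. By Fubini's theorem and Markov's inequality, with high probability this lower bound holds for at least three quarters of the sign vectors.

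Fix any $z^0\in\mathcal G(E)$. The variable $\langle\xi,U(z^0)\rangle$ is symmetric. Subtracting it from the supremum leaves the mean unchanged, and produces a nonnegative variable that is at least $c_1na/2$ with probability at least $1/4$. ∎

**Proof of the lower bound in Theorem 1.3(1).** Choose a power $P\ge(\log n)^3$ of $\log n$ such that (7) holds with factor $P$, and such that Section 5.2 gives
$$\log N(E,\delta')\le PK/(\delta')^2\qquad\text{for all }\delta'\ge P\sqrt\varepsilon.\tag{10}$$
If $\delta>P^{-4}$, the desired bound follows from $N(E,\delta)\ge N(E,1/2)$ and Theorem 1.1. We may therefore suppose that $P\sqrt\varepsilon\le\delta\le P^{-4}$. Choose an integer $m$ with
$$P^3\delta/\sqrt\varepsilon\le m^{1/3}\le2P^3\delta/\sqrt\varepsilon.$$
Then $10\le m\le n/4$ for large $n$.

Put $W=Pm^{2/3}$. Define $V_b(z)$ as in (8), but with every summand clipped to $[-W,W]$. Apply Lemma 5.1 separately to each residue class of $k$ modulo $m$. Since $\min\{u^2/m,|u|\}\ge m^{-1/3}|u|$ when $|u|\ge W$, we find that
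$$\|U(z)-V(z)\|_1\le24Em^{1/3}\le48P^{-1}\sqrt{nE}\qquad\text{for }z\in\mathcal G(E).\tag{11}$$

Suppose that $z,z'\in\mathcal G(E)$ and $d(z,z')\le\delta'$, where $\delta'\ge\delta$. Their clipped summands differ by at most
$$2W\big(\min\{|z_k-z'_k|,1\}+\min\{|z_{k+m}-z'_{k+m}|,1\}\big).$$
Using (7), $E\le\delta n$ and $\|V\|_\infty\le W$, we obtain
$$\|V(z)-V(z')\|_1\le4P^2n\delta'm^{-1/3},\qquad\|V(z)-V(z')\|_2^2\le8P^3n\delta'm^{1/3}.\tag{12}$$

Let $\mathcal N_j$ be a maximal $2^j\delta$-separated subset of $\mathcal G(E)$. Link every element of $\mathcal G(E)$ to an element of $\mathcal N_0$ within distance $\delta$. Link every element of $\mathcal N_j$ to an element of $\mathcal N_{j+1}$ within distance $2^{j+1}\delta$. When $2^j\delta>1$, the net is a single point, whose contribution has mean zero.

By the first bound in (12), the initial link changes $\langle\xi,V\rangle$ by at most $4P^{-1}\sqrt{nE}$. By the second bound and the maximal inequality for sub-Gaussian variables, the largest change along a link from $\mathcal N_j$ has mean at most
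$$8P^3\sqrt{nE}\,\Big(\frac{2^j\delta^2\log|\mathcal N_j|}{K}\Big)^{1/2}.$$

Put $\rho=\delta^2K^{-1}\log N(E,\delta)$. By monotonicity and (10), the expression in parentheses is at most $\min\{2^j\rho,2^{-j}P\}$. The square roots of these minima sum to at most $C(\rho P)^{1/4}$. Lemma 5.3 and (11) now yield
$$c\le52P^{-1}+CP^3(\rho P)^{1/4}.$$
Hence $\rho\ge cP^{-13}$, which is the required bound. ∎

### 5.4. The lower bound in the uniform metric

Suppose first that $\varepsilon r\le1$. We claim that, for $z,z'\in\mathcal G(E)$,
$$\max_k|z_k-z'_k|\le r\quad\Longrightarrow\quad d(z,z')\lesssim\sqrt{\varepsilon r}.\tag{13}$$
Let $L\ge\ell_0$ be the least power of two with $\eta(L/q)^{2/3}\ge r$. Then $L\lesssim r^{3/2}$.

By Lemma 3.4(3) and Proposition 5.2(1), the excursions of duration at least $4L$ have total duration $\lesssim Er$. By Lemma 3.5(2), their span is also $\lesssim Er$. By Proposition 5.2(3), the other excursions have span $\lesssim\sqrt{nEr}$. This proves (13).

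Now let $r$ be arbitrary in the stated range, and put $\delta=(\log n)^{C_2}\sqrt{\varepsilon r}$ for a large constant $C_2$. If $\delta\le1/2$, then (13) gives $N_\infty(E,r)\ge N(E,\delta)$. The desired bound follows from Theorem 1.3(1), because $K/(\varepsilon r)=\sqrt{nE}/r$.

If $\delta>1/2$, put
$$m=\big\lceil r\varepsilon^{-1/2}(\log n)^{2C_2+4}\big\rceil.$$
Then $m\ge\frac14\varepsilon^{-3/2}(\log n)^4$. Also $m\le n/2$ if the constant in the theorem is large enough.

For each choice of $\chi_b\in\{0,1\}$, concatenate geodesics through the points
$$(bm+r\chi_b,\,bm),\qquad1\le b<\lfloor n/m\rfloor.$$
By (6), every resulting staircase has energy at least
$$2n-C\frac nm\Big(\frac{r^2}m+m^{1/3}\log n\Big)\ge2n-E/2.$$
By (5), with high probability they all lie in $\mathcal G(E)$. They are pairwise at uniform distance at least $r$, so $\log N_\infty(E,r)\ge(\lfloor n/m\rfloor-1)\log2$. This completes the proof of Theorem 1.3. ∎
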